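\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Et}{\widetilde{\mathcal E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Lie}{\text{\rm\pounds}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nobreak\smallskip\noindent}

\begin{document}

\title[Breakdown in averaged Lagrangian hydrodynamics]{Finite-Time Breakdown in Incompressible Averaged Lagrangian Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

Two different lines of reasoning lead to the same modification of the equations of incompressible flow. The constitutive theory of Rivlin and Ericksen \cite{RE} produces the {\it second-grade fluids}. The averaging procedure of Holm, Marsden and Ratiu \cite{HMR} produces their inviscid case, the {\it averaged Euler} or Euler-$\alpha$ equation. On a compact oriented $n$-dimensional Riemannian manifold $(M,g)$, with or without boundary, the system is
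\begin{equation}\label{avg}
\begin{array}{c}
\partial_t(1-\alpha^2\triangle_r)u-\nu\triangle_r u+\nabla_u(1-\alpha^2\triangle_r)u-\alpha^2(\nabla u)^t\cdot\triangle_r u=-\operatorname{grad}p,\\[2pt]
\operatorname{div}u=0,\quad u=0\text{ on }\partial M,\quad u(0)=u_0,
\end{array}
\end{equation}
where $\alpha>0$, $\nu\ge0$ and $\triangle_r=-(d\delta+\delta d)+2\operatorname{Ric}$.

Extending the method of Ebin and Marsden \cite{EM}, Shkoller \cite{S} (see also \cite{S2}) proved that (\ref{avg}) is well posed in $H^s$ for $s>(n/2)+1$, on a time interval that does not depend on $\nu$. His theorem leaves open whether this interval can be taken infinite. We show that in general it cannot, in any dimension.

The local theory has since been extended to slip boundary conditions \cite{BR} and, under those conditions, to time intervals independent of $\alpha$ \cite{BILN}. Continuation criteria are given in \cite{HL}. The known results on the lifespan are positive ones. Solutions are global in two dimensions if the potential vorticity $\operatorname{curl}(1-\alpha^2\triangle)u$ is square integrable \cite{CO}, \cite{S}, or, for $\nu=0$, a measure \cite{OS}. In three dimensions they are global for small data when $\nu>0$ \cite{CG}, \cite{BR}, and for axisymmetric inviscid flows without swirl under an integrability condition on the potential vorticity \cite{JNTX}. The general three-dimensional problem is recorded as open in \cite{KLMP}. Breakdown is known for the related geodesic equations on the full diffeomorphism group \cite{BPV}, but there the Jacobian of the flow tends to zero, which incompressibility forbids. We know of no earlier example, in any dimension, of a solution from Shkoller's theorem whose lifespan is finite.

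Much more is known for the Euler equations, the case $\alpha=\nu=0$. Elgindi \cite{E} found singularities with $C^{1,\gamma}$ velocity for small $\gamma$, and C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ} gave a multiscale construction. The range $\gamma<1/3$ was reached in \cite{S3}, \cite{Ch}, \cite{SWZZ}, \cite{BC}, and blow-up from smooth data is the subject of the recent manuscripts \cite{O}, \cite{Z}, \cite{ABC}. These results do not carry over to $\alpha>0$. At small scales the velocity gradient in (\ref{avg}) is not comparable to the transported vorticity, but to its flux, and that flux is conserved by Kelvin's theorem. A singularity therefore needs an unlimited supply of circulation. We provide it in two ways. In a Euclidean ball we store it along a line segment. For smooth data we generate it by exponential stretching on a solvable manifold.

\medskip
\noindent{\bf Further Notation.}
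We write $|\cdot|_s$ for the $H^s$ norm, ${\mathcal V}^s_\mu$ for the divergence-free $H^s$ vector fields that vanish on $\partial M$, and ${\mathcal D}^s_{\mu,D}$ for the volume-preserving $H^s$ diffeomorphisms that fix $\partial M$ pointwise. Vector fields are identified with $1$-forms through $g$, and $\Lie$ is the Lie derivative. With $m=(1-\alpha^2\triangle_r)u$ and $\bar\nu=\nu/\alpha^2$, the first line of (\ref{avg}) becomes, after a change of the pressure,
\begin{equation}\label{mom}
\partial_tm+\Lie_um+\bar\nu(m-u)=-dp.
\end{equation}
The unit ball and the unit sphere of dimension $d$ are ${\mathbb B}^d$ and ${\mathbb S}^d$.

\section{Main Results}

Our starting point is Theorem 2 of \cite{S}, which we state in the form that we shall use.

\begin{thmA}[Shkoller]
Let $s>(n/2)+1$, $\nu\ge0$ and $u_0\in{\mathcal V}^s_\mu$. There is $T>0$, depending on $|u_0|_s$ but not on $\nu$, such that {\rm(\ref{avg})} has a unique solution
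$$u\in C^0([0,T),{\mathcal V}^s_\mu)\cap C^1([0,T),{\mathcal V}^{s-1}_\mu),$$
which depends continuously on $u_0$. Its flow $\eta$ is a smooth curve in ${\mathcal D}^s_{\mu,D}$. For $\nu=0$ this curve is a geodesic of the right invariant metric given at the identity by $(u,u)_{L^2}+\frac{\alpha^2}{2}(\Lie_ug,\Lie_ug)_{L^2}$.
\end{thmA}

Let $T_s(u_0)\in(0,\infty]$ be the maximal time of existence of this solution. If it is finite, then $|u(t)|_s$ is unbounded as $t\to T_s(u_0)$. Our first theorem holds in flat space, in every dimension and for every viscosity.

\begin{thm}\label{Thm1}
Let $n\ge2$, $M={\mathbb B}^n$, $\alpha>0$, $\nu\ge0$, and
$$\frac n2+1<s<\frac{n+3}{2}.$$
Then there exists $u_0\in{\mathcal V}^s_\mu$, invariant under $O(n-1)\times O(1)$, with $T_s(u_0)<\infty$.
\end{thm}

For $n=3$ the range is $5/2<s<3$. This is the whole of the range in which Theorem A goes below the classical $H^3$ theory of \cite{CO} and \cite{CG}. The solutions are axisymmetric without swirl, so the hypothesis on the potential vorticity in \cite{JNTX} cannot simply be dropped. For $n=2$ the range is $2<s<5/2$. Corollary 1 of \cite{S} asserts global existence in two dimensions, and its proof treats $s\ge3$. Theorem \ref{Thm1} shows that a restriction on $s$ is necessary there.

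Our second theorem removes the upper bound on $s$ when $n\ge6$. Let $\Sigma$ be the mapping torus of a matrix in $SL(2,{\mathbb Z})$ of trace greater than $2$, with its Sol metric (see Section \ref{sec5}).

\begin{thm}\label{Thm2}
Let $n\ge6$, $\alpha>0$, $\nu=0$, and let $M$ be one of the Riemannian products $\Sigma\times{\mathbb B}^{n-3}$ and $\Sigma\times{\mathbb S}^{n-3}$. Then there are $T_*<\infty$ and a solution $u\in C^\infty([0,T_*)\times M)$ of {\rm(\ref{avg})} with
$$\limsup_{t\to T_*}\|u(t)\|_{L^\infty}=\infty .$$
In particular $T_s(u(0))=T_*$ for every $s>(n/2)+1$.
\end{thm}

Here the velocity itself is unbounded, although its $H^1$ energy is conserved. The two theorems have the following geometric consequence.

\begin{cor}
Let $n\ge2$ and $s>(n/2)+1$, and suppose that $s<(n+3)/2$ or that $n\ge6$. Then there is a compact $n$-manifold for which the metric of Theorem A on ${\mathcal D}^s_{\mu,D}$ is geodesically incomplete. Incomplete geodesics issue from every neighborhood of $0$ in ${\mathcal V}^s_\mu$.
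\end{cor}
\begin{proof}
For $\nu=0$ and $\lambda>0$, if $u(t)$ is a solution then so is $\lambda u(\lambda t)$.
\end{proof}

Theorem \ref{Thm1} also rules out a priori estimates for smooth data. This is so even in two dimensions, where smooth data have global solutions.

\begin{cor}
In the setting of Theorem \ref{Thm1} there are smooth data $u_0^j$, bounded in ${\mathcal V}^s_\mu$, and bounded times $t_j<T_s(u_0^j)$, such that the corresponding solutions satisfy $|u^j(t_j)|_s\to\infty$.
\end{cor}
\begin{proof}
Choose $t_j<T_s(u_0)$ with $|u(t_j)|_s>j$, approximate $u_0$ by smooth elements of ${\mathcal V}^s_\mu$, and use continuous dependence on $[0,t_j]$.
\end{proof}

The statement one would most like to have is breakdown from smooth data in dimension three, and we do not prove it. For $\nu=0$ the cases left open are $n=2$ with $5/2\le s<3$, and $n=3,4,5$ with $s\ge(n+3)/2$. We also do not treat smooth data in flat domains, or with $\nu>0$. The exponent $(n+3)/2$ appears to be the limit of our first mechanism, since above it $m\in H^{s-2}$ has a trace on line segments and the circulation along a segment is finite.

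Several ideas in the proofs come from work on the Euler equations. Lemma \ref{vel}(a) is an analogue of the key lemma of Kiselev and \v Sver\'ak \cite{KS}. Spreading the vorticity over many scales, so that the strain from larger scales dominates, is Elgindi's idea \cite{E}. Cascades toward a hyperbolic point appear in \cite{CMZ} and \cite{BC}, a reduction to the symmetry axis in \cite{Ch}, and the use of the Lagrangian deformation as a clock in \cite{S3}. The manifold $\Sigma$ carries the dynamo of Arnold, Zeldovich, Ruzmaikin and Sokolov \cite{AZRS}. Tao \cite{T} proposed using the geometry of high-dimensional manifolds to look for blow-up, and cohomogeneity one reductions of the Euler equations are studied in \cite{BO}.

\section{Symmetric flows and their potential vorticity}\label{sec3}

In this section and the next, $M={\mathbb B}^n$ and
$$k=n-1,\qquad \kappa=1+1/k,\qquad c=1/(4n).$$
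Constants denoted by $C$, and those implied by $O(\cdot)$, depend only on $n$ and $\alpha$. We shall use the standard regularity theory of the Stokes problem \cite[Theorem IV.6.1]{G}. Namely, for $1<p<\infty$, a divergence-free solution of $-\alpha^2\triangle v+\operatorname{grad}\pi=f$ in ${\mathbb B}^n$ satisfies
\begin{equation}\label{stokes}
\|v\|_{W^{2,p}}\le C_p\bigl(\|f\|_{L^p}+\|v\|_{W^{2-1/p,p}(\partial{\mathbb B}^n)}\bigr).
\end{equation}
The same holds with $1-\alpha^2\triangle$ in place of $-\alpha^2\triangle$. For zero boundary values the solution operator maps $H^{s-2}$ to ${\mathcal V}^s_\mu$, $s\geq 2$.

\subsection{Coordinates}
Write $x=(y,z)\in\R^k\times\R$ and $r=|y|$. We call a field or a form {\it symmetric} if it is invariant under $O(k)\times O(1)$. It is then determined by its restriction to the quadrant $Q=\{r>0,\ z>0\}$. The {\it axis} is the set $\{r=0,\ z>0\}$. On $Q$ we use
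$$\xi=\log z,\qquad \sigma=\log(r/z),\qquad \rho=\log|x|,$$
so that $0\le\rho-\xi\le\sigma_++\frac12\log2$ and $d\sigma\wedge d\xi=d\sigma\wedge d\rho=dr\wedge dz/(rz)$.

To a symmetric divergence-free $C^1$ field $v$ we attach the continuous functions
$$A=k\,v_r/r,\qquad B=-v_z/z,\qquad D=A-B.$$
Along the trajectories of $v$,
\begin{equation}\label{traj}
\dot\xi=-B,\qquad \dot\sigma=A/k+B,\qquad \frac{d}{dt}\log(r^kz)=D.
\end{equation}
On the axis, incompressibility gives
\begin{equation}\label{axis}
A=-\partial_zv_z,\qquad B(z)=\frac1z\int_0^zA\,dz',\qquad \partial_\xi B=D.
\end{equation}

\begin{lemma}\label{exact}
A symmetric integrable $1$-form on a ball centered at $0$ is exact if it is closed in $Q$.
\end{lemma}
\begin{proof}
It suffices to show that the form annihilates every smooth, compactly supported, symmetric, divergence-free field $v$. Such a field satisfies $r^{k-1}(v_r,v_z)=(-\partial_z\psi,\partial_r\psi)$ with $\psi=O(r^kz)$. Cutting off $\psi$ near $r=0$ and near $z=0$ gives uniformly bounded divergence-free fields that are supported in $Q$ and converge pointwise to $v$. The form annihilates each of them.
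\end{proof}

\subsection{The induced velocity}
Let $q$ be a function on $Q$ with bounded support. We extend the form
$$m[q]=\Bigl(\int_0^\sigma q(\rho,\sigma')\,d\sigma'\Bigr)d\rho$$
symmetrically to $\R^n$, so that $dm[q]=q\,d\sigma\wedge d\xi$ in $Q$. We set $V[q]=\alpha^{-2}E*m[q]$, where $E$ is the fundamental solution of the Stokes system. With $\varphi(t)=t(1+t^2)^{-n/2}$ and a constant $c_0=c_0(n,\alpha)>0$ fixed in (\ref{kernel}) below, we define
\begin{align*}
N_q(\rho)&=\sup_{\rho',\sigma'}e^{-c|\rho-\rho'|-c|\sigma'|}\,|q(\rho',\sigma')|,\\
L_q(\rho)&=c_0\iint_{\rho'>\rho}\varphi(e^{-\sigma'})\,q(\rho',\sigma')\,d\sigma'd\rho'.
\end{align*}
Note that $0<\varphi(e^{-\sigma})\le e^{-|\sigma|}$.

\begin{lemma}\label{vel}
Suppose that $N_q$ is finite, and let $A,B,D$ be attached to $V[q]$. Let $x,x'\in\overline Q\setminus\{0\}$ and $\rho=\log|x|$.
\begin{itemize}
\item[(a)] We have $|A(x)-L_q(\rho)|+|B(x)-L_q(\rho)|\le CN_q(\rho)$, and $|\nabla V[q](x)|\le C(|L_q(\rho)|+N_q(\rho))$.
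\item[(b)] If $|x|/2\le|x'|\le2|x|$, then
$$|A(x)-A(x')|+|B(x)-B(x')|\le CN_q(\rho)\bigl(|x-x'|/|x|\bigr)^{1/2}.$$
\item[(c)] If $q=f(\xi){\bf 1}_{\{|\sigma|\le R\}}$, where $0\le f\le1$ has compact support, then $D\le Ce^{-cR}$ on the axis.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $q$ is bounded and compactly supported in $Q$. By Lemma \ref{exact} we may compute $V[q]$ from the form $-(\int_r^\infty q\,dr'/r')\,dz/z$ in place of $m[q]$. The function $\partial_zE_{zz}$ is a positive multiple of $z(|x|^{-n}-nz^2|x|^{-n-2})$, and differentiation in $r'$ shows that
$$\int_0^{r'}z\bigl(|x|^{-n}-nz^2|x|^{-n-2}\bigr)r^{k-1}dr=-\varphi(z/r').$$
Adding the contributions of $z'>0$ and $z'<0$, we find that on the axis
\begin{equation}\label{kernel}
A(z)=\frac{c_0}{2}\iint_Q\Bigl[\varphi\Bigl(\frac{z'-z}{r'}\Bigr)+\varphi\Bigl(\frac{z'+z}{r'}\Bigr)\Bigr]q\,\frac{dr'dz'}{r'z'},\qquad c_0>0.
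\end{equation}

For general $q$ and $j\in{\mathbb Z}$, let $q_j=q{\bf 1}_{\{j<\rho\le j+1\}}$, $V_j=V[q_j]$, and
$$N_j=\sup e^{-c|\sigma|}|q_j|\le Ce^{c|\rho-j|}N_q(\rho).$$
We have $|m[q_j]|\le N_j|\sigma|e^{c|\sigma|}/|x|$, and the measure on the unit sphere is at most $Ce^{-|\sigma|}d\sigma$. Since $2nc<1$,
\begin{equation}\label{Lp}
\|m[q_j]\|_{L^p}\le CN_je^{j(n/p-1)},\qquad 1\le p\le2n.
\end{equation}
The map $q\mapsto\nabla V[q]$ commutes with dilations, so consider $j=0$. The Calder\'on--Zygmund inequality in $L^{2n}$ and Morrey's inequality bound the $C^{1/2}(\R^n)$ seminorm of $\nabla V_0$ by $CN_0$. As $m[q_0]$ has mean zero, $|\nabla^iV_0|\le CN_0|x|^{1-n-i}$ for $|x|\ge3$ and $i\le2$.

The functions $A_0$ and $B_0$ are averages of derivatives of $V_0$ over the segments that join $x$ to $(0,z)$ and to $(y,0)$. Hence they obey the same H\"older bound. For $|x|\ge6$ they satisfy
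$$|A_0|+|B_0|+|x|(|\nabla A_0|+|\nabla B_0|)\le CN_0/|x|.$$
To see this, use the defining quotient where its denominator is at least $|x|/2$, and the average elsewhere. Finally, $\nabla V_j(0)$ is diagonal by symmetry, and (\ref{kernel}) with a truncation in $\sigma$ gives
$$A_j(0)=B_j(0)=c_0\iint\varphi(e^{-\sigma})q_j\,d\sigma d\rho.$$

We now sum over $j$. If $j\ge\rho-4$, then $A_j(x)$, $B_j(x)$ and $\nabla V_j(x)$ differ from their values at $0$ by at most $CN_je^{(\rho-j)/2}$, and the contribution to the left side of (b) is at most $CN_j(e^{-j}|x-x'|)^{1/2}$. If $j<\rho-4$, these three quantities are at most $CN_je^{j-\rho}$, and the contribution to (b) is at most $CN_je^{j-\rho}|x-x'|/|x|$. The sums converge because $c<1/2$, which proves (a) and (b).

For (c), replace $R$ by $R'>R$. By (a), this changes $D$ by at most $Ce^{-cR}$. The integral $\int_0^\infty\varphi(t/r')\,dr'/r'$ converges absolutely and is a positive multiple of $\operatorname{sgn}t$. Hence, as $R'\to\infty$, the function (\ref{kernel}) converges boundedly to a positive multiple of $\int_{\log z}^\infty f\,d\xi$. This limit is nonincreasing in $z$, so the limit of $D=A-B$ is nonpositive by (\ref{axis}).
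\end{proof}

\subsection{Transport}
By uniqueness, symmetric data have symmetric solutions, whose flows preserve $Q$ and the axis.

\begin{lemma}\label{transport}
Let $u$ be a symmetric solution given by Theorem A. Suppose that $dm(0)=q_0\,d\sigma\wedge d\xi$ in $Q$ with $q_0$ continuous, and write $du=\omega\,d\sigma\wedge d\xi$. Then $dm(t)=q\,d\sigma\wedge d\xi$ in $Q$, where along trajectories
\begin{equation}\label{qeq}
\dot q=(D-\bar\nu)q+\bar\nu\omega,\qquad |\omega|\le C|x|^2|\nabla u|.
\end{equation}
\end{lemma}
\begin{proof}
Let $v$ be smooth, divergence-free and compactly supported in the interior, and let $w=(\eta_t)_*v$. Since $s>2$, we have $m\in C^0_tL^2$ and $w\in C^0_tH^1\cap C^1_tL^2$, and $\partial_tw+[u,w]=0$. Testing (\ref{mom}) with $w$ gives $\frac d{dt}\int m(w)=-\bar\nu\int(m-u)(w)$. Thus, modulo exact forms,
$$e^{\bar\nu t}\eta_t^*m(t)=m(0)+\bar\nu\int_0^te^{\bar\nu t'}\eta_{t'}^*u(t')\,dt'.$$
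We apply $d$, which commutes with pull-back by $C^1$ diffeomorphisms. The form $r^kz\,d\sigma\wedge d\xi=r^{k-1}dr\wedge dz$ is preserved by the flow, so (\ref{qeq}) follows from (\ref{traj}).
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{sec4}

We first describe the picture behind the estimates; this paragraph is not used in the proof. The potential vorticity is stored next to the axis, at angles so small that it induces almost no strain. The flow compresses the axis and opens these angles. The material at initial height $e^a$ begins to cross the cone $\sigma=0$ when the accumulated strain is of order $K|a|$. From then on it adds $G(a)\,da$ to the strain at all smaller scales, where $G(a)=\eps e^{-\eps a}$. The innermost active height $e^{a_*}$ then obeys $-\dot a_*\approx G(a_*)/(K\eps)$, and $a_*$ reaches $-\infty$ in finite time. A large $K$ makes the datum regular, and a small $\eps$ makes the strain from larger scales dominate.

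\step{Step 1. The initial velocity.}
Since $s-2<k/2$, we may fix $K\ge2$ with $(K+1)(k/2-s+2)>1$. We shall next choose $R\ge3$ large, depending on $K$, and then $\eps>0$ small, depending on $K$ and $R$. Constants $C_R$ may depend on $K$ and $R$ but not on $\eps$. We write $o(1)$ for quantities that tend to zero uniformly as $\eps\to0$. If $u(t)$ solves (\ref{avg}) with viscosity $\nu$, then $\lambda u(\lambda t)$ solves it with viscosity $\lambda\nu$. We may therefore assume that $0\le\bar\nu\le\eps^4$.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put
$$G(a)=\eps e^{-\eps a},\qquad a_0=\eps^{-1}\log\eps,$$
so that $G(a_0)=1$, and define
\begin{equation}\label{data}
q_0=G(\xi)\,\chi\bigl(\sigma-K(\xi-a_0)\bigr)\,\chi(\xi+3)\,\chi(\log r+3).
\end{equation}
Let $\hat m$ be the symmetric form that equals $-(\int_r^\infty q_0\,dr'/r')\,dz/z$ in $Q$. Then $d\hat m=q_0\,d\sigma\wedge d\xi$.

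We claim that $\hat m\in H^{s-2}$. Away from the origin its only singularity is a smooth multiple of $\log|y|$, and $\log|y|\in H^{s-2}_{\rm loc}(\R^k)$. For small $z>0$,
$$\hat m=-\eps z^{-1-\eps}\,\Theta\bigl(\log(r/z^{K+1})+Ka_0\bigr)dz,\qquad \Theta(t)=\int_t^\infty\chi.$$
In a smooth dyadic decomposition in $z$, the piece with $z\sim\lambda$ is therefore $\lambda^{-1-\eps}P(y/\lambda^{K+1},z/\lambda)\,dz$, for a fixed compactly supported $P\in H^{s-2}$. Its norm is at most a constant times $\lambda^{-1/2-\eps+(K+1)(k/2-s+2)}$, which is summable. This proves the claim.

Let $u_0\in{\mathcal V}^s_\mu$ solve $(1-\alpha^2\triangle)u_0+\operatorname{grad}\pi=\hat m$. We shall prove that
$$T_s(u_0)\le K/\beta,\qquad\text{where }\ \beta=\frac{c_0}{8}\int_{-1}^1\varphi(e^{-\sigma})\,d\sigma.$$

\step{Step 2. The bootstrap hypotheses.}
From now on $A,B,D$ are attached to the solution $u$. We split the solution of (\ref{qeq}) as $q=q^\circ+\tilde q$. Here $q^\circ\ge0$ solves the equation without the source $\bar\nu\omega$, with $q^\circ(0)=q_0$, and $\tilde q(0)=0$.

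Let $H(\rho,t)$ be the value of $B$ at the point of the axis with $z=e^\rho$. For $a\le0$, let $e^{X(a,t)}$ be the height at time $t$ of the particle that starts on the axis at height $e^a$, and let $J=\partial_aX$. By (\ref{traj}) and (\ref{axis}),
\begin{equation}\label{Jeq}
\partial_tX=-H(X,t),\qquad \partial_t\log J=-D,\qquad X(0,t)=0,
\end{equation}
where $D$ is evaluated at that particle. The {\it label} of a point $x$ at time $t$ is the number $a$ with $X(a,t)=\log|x|$. With $b=c/8$ we define
\begin{gather*}
a_*(t)=a_0-\frac\kappa K\int_0^tB(0,t')\,dt',\\
\E(a,t)=G(a)\min\bigl\{1,e^{b(a-a_*(t)+R)}\bigr\},\qquad \Et(a)=\eps^2e^{ba},
\end{gather*}
where $B(0,t)$ is the value at the origin. We regard $\E$ and $\Et$ as functions on the ball by evaluating them at the label.

Suppose that the solution exists on $[0,T]$, and that on this interval
\begin{itemize}
\item[(H1)] $J\ge1/2$;
\item[(H2)] $q^\circ\le4\E e^{c|\sigma|/2}$ and $|\tilde q|\le\Et e^{c|\sigma|/2}$;
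\item[(H3)] $H(X(a,t),t)\ge\beta\eps^{-1}G(\max\{a,a_*(t)\})$ for all $a\le-3/\eps$.
\end{itemize}
We shall show that $T<K/\beta$, and that all three hypotheses hold with better constants.

\step{Step 3. First consequences.}
Letting $a\to-\infty$ in (H3) gives $-\dot a_*\ge\beta G(a_*)/(K\eps)$. Thus $a_*$ decreases, and $\frac d{dt}G(a_*)^{-1}\le-\beta/K$. Since $G(a_*)^{-1}$ is positive and starts at $1$,
\begin{equation}\label{time}
T<K/\beta,\qquad T-t\le K/\bigl(\beta G(a_*(t))\bigr).
\end{equation}
It follows that
\begin{equation}\label{int}
\int_0^t\E(a,t')\,dt'\le CKR\eps\ \text{ if }a\le a_*(t)+4R,\qquad \int_0^T\E(a,t')\,dt'\le CK.
\end{equation}
For the first bound, use $a_*$ as the variable of integration, and note that the integral of $\E(a,t')/G(a_*)$ over $a_*\ge a-4R$ is at most $CR$. For the second, note that once $a_*\le a$ the remaining time is at most $K/(\beta G(a))$.

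By (H1), a point $x$ with label $a$ has $|x|\le e^{a/2}$. Since $a_*<0$, we have $\E\ge\eps e^{ba}$, and so
\begin{equation}\label{env}
\eps|x|^{1/2}\le\E\le\eps|x|^{-2\eps},\qquad \Et\le\eps\E .
\end{equation}
Moreover $\log\E$ is Lipschitz in $\rho$ with constant $2b=c/4$. Let $\hat q=q{\bf 1}_{\{|x|<1/2\}}$. Then (H2) gives $N_{\hat q}\le5\E$.

By Lemma \ref{exact}, $m(t)-m[q(t)]$ is exact in the ball. By (\ref{Lp}) and (\ref{env}), $\|m[q]\|_{L^{3n/4}}\le C\eps$, so $\|u\|_{L^\infty}\le C\eps$ by (\ref{stokes}). The field $U=u-V[\hat q]$ solves a Stokes problem with right side $m[q]{\bf 1}_{\{|x|\ge1/2\}}-u$ and boundary values $-V[\hat q]$. These are $O(\eps)$ in $L^{2n}$ and in $C^2$, respectively. By (\ref{stokes}) with $p=2n$,
$$\|U\|_{C^{1,1/2}({\mathbb B}^n)}\le C\eps.$$
Combining this with Lemma \ref{vel} and (\ref{env}), we obtain at every $x\ne0$
\begin{equation}\label{key}
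|A-H(\rho)|+|B-H(\rho)|\le C\E,\qquad |\nabla u|\le C|x|^{-2\eps},
\end{equation}
and, for $|x|/2\le|x'|\le2|x|$,
\begin{equation}\label{holder}
|A(x)-A(x')|+|B(x)-B(x')|\le C\E(x)\bigl(|x-x'|/|x|\bigr)^{1/2}.
\end{equation}
In particular $|D|\le C\E$, so $|\log J|\le CK$ by (\ref{Jeq}) and (\ref{int}). The contribution of $\tilde q$ to $L_{\hat q}$ is therefore at most $C\int\Et J\,da\le Ce^{CK}\eps^2\le\eps$. Writing $L^\circ\ge0$ for the contribution of $q^\circ$, we get
\begin{equation}\label{HL}
H=L^\circ+O(\E+\eps).
\end{equation}

For $a\ge-3/\eps$ we have $\E\le e^3\eps$, and hence $H\ge-C\eps$. For $a\le-3/\eps$ we have $\E\le2G(\max\{a,a_*\})\le C\eps H$. In both cases, by (\ref{traj}) and (\ref{key}), every trajectory in $Q$ satisfies
\begin{equation}\label{fast}
H\ge-C\eps,\qquad \dot\sigma\ge H/2-C\eps,\qquad \E\le C\eps(H+1)\le C\eps(\dot\sigma+1).
\end{equation}
Thus $\sigma$ decreases by at most $o(1)$ on any time interval.

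\step{Step 4. Trajectories near the axis.}
Consider a trajectory $x(t')$ in $Q$ with $\sigma(t)\le R$, so that $\sigma(t')\le R+1$ for $t'\le t$. Define $a$ by $X(a,t)=\xi(t)$. Let $\bar x(t')$ be the particle that starts on the axis at height $e^a$, and put $\Delta(t')=\xi(t')-X(a,t')$.

We compare $x(t')$ with its projection on the axis by applying (\ref{holder}) at most $C_R$ times. We then compare this projection with $\bar x(t')$, using $|\partial_\xi B|=|D|\le C\E$ for $B$ and (\ref{holder}) for $A$. As long as $|\Delta|\le1$, this gives
\begin{align*}
|B(x)-B(\bar x)|&\le C_R\bigl(\E(x)e^{\sigma/2}+\E(a,t')|\Delta|\bigr),\\
|A(x)-A(\bar x)|&\le C_R\bigl(\E(x)e^{\sigma/2}+\E(a,t')|\Delta|^{1/2}\bigr).
\end{align*}
By (\ref{fast}),
$$\int_0^t\E(x)e^{\sigma/2}dt'\le C\eps\int_0^t(\dot\sigma+1)e^{\sigma/2}dt'\le C_R\eps.$$
Since $\dot\Delta=B(\bar x)-B(x)$ and $\Delta(t)=0$, Gronwall's inequality and (\ref{int}) give $|\Delta|\le C_R\eps$ on $[0,t]$. Consequently
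$$\int_0^t\bigl(|A(x)-A(\bar x)|+|B(x)-B(\bar x)|\bigr)dt'=o(1).$$
Define
$$F(a,t)=K(a-a_0)+\int_0^t(A/k+B)(\bar x(t'),t')\,dt'.$$
From (\ref{traj}), (\ref{qeq}) and (\ref{Jeq}) we conclude that
\begin{equation}\label{track}
\begin{array}{c}
q^\circ(x(t),t)=(1+o(1))\,q_0(x(0))/J(a,t),\qquad \xi(0)=a+o(1),\\[3pt]
\sigma(0)-K(\xi(0)-a_0)=\sigma(t)-F(a,t)+o(1).
\end{array}
\end{equation}

We next locate $F$. We claim that
\begin{equation}\label{front}
\log J=o(1)\quad\text{and}\quad F=K(a-a_*)+o(1)\qquad\text{if }a\le a_*(t)+4R.
\end{equation}
The first assertion follows from (\ref{int}). For the second, write $A/k+B=\kappa B+D/k$, and observe that for $t'\le t$
$$|B(\bar x,t')-B(0,t')|\le C\int_{-\infty}^a\E(a',t')J(a',t')\,da'\le C_R\,\E(a,t').$$
Now integrate in time, and use (\ref{int}) and the definition of $a_*$.

By (\ref{key}) and (\ref{fast}), $\partial_tF\ge-C\eps$. At the first time at which $a\ge a_*+R$ we have $F\ge KR-o(1)$, by (\ref{front}) or, if that time is $0$, by definition. Hence $F\ge R+1$ whenever $a\ge a_*+R$.

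Inserting these facts and (\ref{data}) into (\ref{track}), we obtain three statements about a point with $\xi=X(a,t)$ and $\sigma\le R$:
\begin{align}
&q^\circ\le(1+o(1))G(a)/J(a,t)&&\text{always},\label{upper}\\
&q^\circ=(1+o(1))G(a)/J(a,t)&&\text{if }a_*+R\le a\le-1/\eps,\label{active}\\
&q^\circ=0&&\text{if }a\le a_*\text{ and }\sigma>K(a-a_*)+2.\label{dormant}
\end{align}
In (\ref{active}) the last two cutoffs of (\ref{data}) equal $1$ at $x(0)$, because $\sigma(0)\le R+1$ and $\xi(0)\le1-1/\eps$.

\step{Step 5. Improvement of (H1).}
If $a\ge-2/\eps$, then $\E\le e^2\eps$ and $\log J=o(1)$. If $a\le a_*+4R$, the same holds by (\ref{front}). It remains to bound $D$ from above at $\bar x$ when $a_*+4R\le a\le-2/\eps$. In this range $\E(a,t)=G(a)$.

Consider the box $|\xi-X(a,t)|\le R$, $|\sigma|\le R$. By (H1), its points have $\xi=X(a',t)$ with $|a'-a|\le2R$. By (\ref{active}) and the bound on $\tilde q$, in the box
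$$\hat q=f(\xi)+o(1)G(a),\qquad 0\le f(\xi):=G(a')/J(a',t)\le3G(a).$$
Outside the box we have $|\rho-X(a,t)|+|\sigma|\ge R-1$ and
$$|\hat q|\le5G(a)e^{c|\rho-X(a,t)|/4+c|\sigma|/2}.$$
So the part of $\hat q$ outside the box has $N\le Ce^{-cR/2}G(a)$ at $X(a,t)$. We apply Lemma \ref{vel}(c) to the restriction of $f$ to the box, and Lemma \ref{vel}(a) to the rest of $\hat q$. Adding the contribution of $U$, we find
$$D(\bar x,t)\le\bigl(Ce^{-cR/2}+o(1)\bigr)\E(a,t)+C\eps.$$
By (\ref{Jeq}) and (\ref{int}), $\log J\ge-CKe^{-cR/2}-o(1)$. We now fix $R$ so large that $J\ge3/4$ for all small $\eps$.

\step{Step 6. Improvement of (H2).}
Suppose first that $\sigma\le0$, and let $\xi=X(a,t)$. The label of the point lies in $[a,a+1]$. By (\ref{upper}), $q^\circ\le(4/3+o(1))G(a)$. If $a<a_*-R$ and $q^\circ\ne0$, then $|\sigma|\ge a_*-a-R$ by (\ref{dormant}), so that $G(a)\le\E(a,t)e^{b|\sigma|}$. In all cases
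$$q^\circ\le2\E e^{c|\sigma|/2}.$$
Along the trajectory through this point, Step 4 gives $\int|D|\,dt'\le CK$, and (\ref{key}) gives $|\omega|\le C|x|\le Ce^{a/2}$. Hence $|\tilde q|\le C_R\bar\nu e^{a/2}=o(1)\Et$.

Now suppose that $\sigma>0$, and follow the trajectory back to the last time $t_1$ at which $\sigma=0$. If there is no such time, put $t_1=0$. At time $t_1$ we have $|\tilde q|=o(1)\Et$ and $q^\circ\le2\E e^{\eps\sigma(t_1)}$. This follows from the previous paragraph or from (\ref{data}), since $q_0\neq0$ and $\sigma>0$ force $\xi\ge a_0-1$.

The label $a(t')$ of the moving point satisfies
$$J\dot a=\dot\rho+H=\kappa\,r^2|x|^{-2}H+O(\E).$$
By (\ref{fast}), $-C\eps(H+1)\le\dot a\le C(H+1)$. Since $a_*$ decreases, the logarithmic derivatives of $\E$ and $\Et$ along the trajectory are at least $-C\eps(H+1)$. Also $D\le C\eps(H+1)$ and $\bar\nu|\omega|\le C\eps^2\Et$. Therefore
$$\frac{d}{dt}\frac{q^\circ}{\E}\le C\eps(\dot\sigma+1)\frac{q^\circ}{\E},\qquad
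\frac{d}{dt}\frac{|\tilde q|}{\Et}\le C\eps(\dot\sigma+1)\frac{|\tilde q|}{\Et}+C\eps^2 .$$
Integrating from $t_1$, we obtain $q^\circ\le3\E e^{c\sigma/2}$ and $|\tilde q|\le\frac12\Et e^{c\sigma/2}$.

\step{Step 7. Improvement of (H3), and conclusion.}
Let $a\le-3/\eps$ and $\hat a=\max\{a,a_*\}$, so that $\hat a\le-3/\eps$. In $L^\circ(X(a,t))$ we keep only the points with $|\sigma|\le1$ and $\xi=X(a',t)$, where $\hat a+R\le a'\le\hat a+1/\eps$. There (\ref{active}) applies, and $d\sigma\,d\rho=J\,d\sigma\,da'$. The Jacobians cancel, and
$$L^\circ\ge(8\beta+o(1))\int_{\hat a+R}^{\hat a+1/\eps}G(a')\,da'\ge4\beta\eps^{-1}G(\hat a).$$
Since $\E+\eps\le3G(\hat a)$, (\ref{HL}) gives (H3) with $2\beta$ in place of $\beta$.

At $t=0$, (H1) and (H2) hold by inspection of (\ref{data}). At that time (\ref{HL}) uses only these two hypotheses and (\ref{active}) is immediate, so (H3) holds as well.

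The hypotheses are closed conditions, and their improved forms imply that they persist for a short time. Indeed, on a compact interval of existence $A$ and $B$ are bounded and uniformly continuous. So $\log J$ and $a_*$ have bounded time derivatives, and so do $\sigma$, the label and $\log q^\circ$ along trajectories. Moreover $\omega/\Et$ is bounded, and the right side of (H3) is bounded below by a positive constant.

Thus (H1)--(H3) hold on every interval $[0,T]$ on which the solution exists. By (\ref{time}), $T_s(u_0)\le K/\beta$. This proves Theorem \ref{Thm1}. \qed

\section{Proof of Theorem \ref{Thm2}}\label{sec5}

Let $d=n-3\ge3$, and let $Z$ be ${\mathbb B}^d$ or ${\mathbb S}^d$. We now write $r$ for the distance in $Z$ from the center of the ball or from a pole of the sphere. Constants depend only on $d$ and $\alpha$.

\step{Step 1. Reduction to three radial functions.}
Let $e^{\pm z_0}$ be the eigenvalues of the matrix that defines $\Sigma$, and let $y_\pm$ be the corresponding linear coordinates on ${\mathbb T}^2$. Then $\Sigma$ is the quotient of ${\mathbb T}^2\times\R$ by $(y_+,y_-,z)\mapsto(e^{z_0}y_+,e^{-z_0}y_-,z+z_0)$. The forms
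$$\theta^0=dz,\qquad\theta^\pm=e^{\mp z}dy_\pm$$
descend to $\Sigma$, and the Sol metric makes them orthonormal. They are co-closed, and $d\theta^\pm=\mp\theta^0\wedge\theta^\pm$. Hence $\theta^0$ is harmonic and $(d\delta+\delta d)\theta^\pm=\theta^\pm$. As $\operatorname{Ric}\theta^0=-2\theta^0$ and $\operatorname{Ric}\theta^\pm=0$, we have $\triangle_r\theta^\ell=-\gamma_\ell\theta^\ell$ with $\gamma_0=4$ and $\gamma_\pm=1$.

On $M=\Sigma\times Z$ consider $u=\sum_\ell w_\ell(r,t)\theta^\ell$, where $w_\ell=0$ on $\partial Z$. This field is divergence-free, and $m=\sum_\ell m_\ell\theta^\ell$ with
$$w_\ell={\mathcal G}_\ell m_\ell,\qquad {\mathcal G}_\ell=(1+\alpha^2\gamma_\ell-\alpha^2\triangle_Z)^{-1}.$$
Modulo exact forms, $\Lie_um$ equals the contraction of $dm$ with $u$, which is
$$-\sum_\ell w_\ell\,dm_\ell-m_+(w_0\theta^+-w_+\theta^0)+m_-(w_0\theta^--w_-\theta^0).$$
The first sum is exact, because all the functions are radial. So $u$ solves (\ref{mom}) with $\nu=0$ provided that
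\begin{equation}\label{red}
\partial_tm_\pm=\pm w_0m_\pm,\qquad\partial_tm_0=w_-m_--w_+m_+.
\end{equation}
Each ${\mathcal G}_\ell$ maps $C^j$ to $C^{j+1}$, so (\ref{red}) is an ordinary differential equation in each space $C^j$ of radial functions. If $w_0$ is bounded on a finite time interval, then so are $m_\pm$, then $m_0$, and by induction all their derivatives. Smooth solutions thus persist as long as $w_0$ stays bounded.

\step{Step 2. The data.}
Let $\delta>0$ be small. For $i\ge0$ consider the shells
$$I_i=\{r_i\le r\le(1+\delta)r_i\},\qquad r_i=\delta^{i+1}.$$
On radial functions, ${\mathcal G}_\ell$ has the positive kernel $f_\ell(\min\{r,r'\})\,h_\ell(\max\{r,r'\})$. Here $f_\ell=1+O(r^2)$ is the regular radial solution of the homogeneous equation. The function $h_\ell=c_1r^{2-d}(1+O(r))$ is the Green function with pole at $r=0$, and $c_1$ does not depend on $\ell$.

For a radial function $\phi\ge0$ supported in $I_i$, we call $Y=({\mathcal G}_\ell\phi)(0)$ its {\it strength}. Changing $\ell$ multiplies the strength by $1+O(\delta)$. Also $0\le{\mathcal G}_\ell\phi\le CY$ everywhere, and
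\begin{equation}\label{pot}
\begin{array}{ll}
{\mathcal G}_\ell\phi=(1+O(\delta))Y&\text{for }r\le(1+\delta)r_i,\\[2pt]
{\mathcal G}_\ell\phi\le C\delta^{i-i'}Y&\text{on }I_{i'},\ i'<i.
\end{array}
\end{equation}
The last bound is where we use $d\ge3$.

For $j\ge1$, the $j$th {\it pair} consists of the outer shell $I_{2j-1}$ and the inner shell $I_{2j}$. We set
$$\varsigma_{2j-1}=\varsigma_{2j}=(-1)^{j-1},\qquad\Lambda_j=2^j\delta^{-2},\qquad\lambda_{2j-1}=\tfrac32\Lambda_j,\qquad\lambda_{2j}=\Lambda_j.$$
Fix a smooth $\psi\ge0$, not identically zero, supported in $[1,1+\delta]$. Let $m_0(\cdot,0)$ be the multiple of $\psi(r/r_0)$ with strength $1$. On $I_i$, $i\ge1$, let $m_{\varsigma_i}(\cdot,0)$ be the multiple of $\psi(r/r_i)$ with strength $e^{-\lambda_i}$. Elsewhere let $m_\pm(\cdot,0)$ vanish. The multiples are of order $r_i^{-2}e^{-\lambda_i}$, which decays faster than every power of $r_i$. Hence the data are $C^\infty$.

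By (\ref{red}), the functions $m_\pm$ stay nonnegative and keep their supports, and so $w_\pm\ge0$. For $i\ge1$, let $Y_i(t)>0$ be the strength of $m_{\varsigma_i}{\bf 1}_{I_i}$. Let $v_i(t)$ be the strength of $-\varsigma_im_0{\bf 1}_{I_i}$, which starts at $0$ and is nondecreasing. Put
$$S_i=1-\sum_{1\le i'\le i}\varsigma_{i'}v_{i'},\qquad\Phi(t)=\int_0^tS_\infty\,dt'.$$
Then $S_\infty(t)=w_0(0,t)$ and $|w_0|\le C(1+\sum v_i)$. From (\ref{red}) and (\ref{pot}),
\begin{equation}\label{ode}
\dot Y_i=\bigl(\varsigma_iS_i+O({\mathcal R}_i)\bigr)Y_i,\qquad\dot v_i=\bigl(Y_i+O({\mathcal R}_i')\bigr)Y_i,
\end{equation}
where
\begin{align*}
{\mathcal R}_i&=\delta+\delta\sum_{i'\le i}v_{i'}+\sum_{i'>i}\delta^{i'-i}v_{i'},\\
{\mathcal R}_i'&=\delta Y_i+\sum_{i'<i}Y_{i'}+\sum_{i'>i}\delta^{i'-i}Y_{i'}.
\end{align*}

\step{Step 3. A single shell.}
The next lemma says that a shell in an ambient field $w_0=W$ grows until it reverses that field in its interior.

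\begin{lemma}\label{bounce}
Let $W>0$. Suppose that $Y>0$ and $v$ satisfy
$$\dot Y=(W-v+e_1)Y,\qquad\dot v=(Y+e_2)Y,\qquad|e_1|+|e_2|\le\delta'W$$
on $[t_0,t_1]$, with $Y(t_0),|v(t_0)|\le\delta'W$ and $\delta'$ small. Then
$$Y=P\sech\vartheta,\qquad v=W+P\tanh\vartheta,$$
where $P=(1+O(\delta'))W$, $\dot\vartheta=(1+O(\delta'))W$ and $\vartheta(t_0)=\log(Y(t_0)/W)+O(1)$.
\end{lemma}
\begin{proof}
Define $P^2=Y^2+(v-W)^2$ and $\sinh\vartheta=(v-W)/Y$. The initial values of $P$ and $\vartheta$ are as stated. Direct computation gives
$$P\dot P=Y\bigl(Ye_1+(v-W)e_2\bigr),\qquad P\dot\vartheta=P^2+Ye_2-(v-W)e_1.$$
Hence $|\dot P|\le\delta'WY$ and $|\dot\vartheta-P|\le\delta'W$. As long as $W/2\le P\le2W$ we have $\dot\vartheta\ge W/4$, and so $\int Y\,dt\le8\int\sech\vartheta\,d\vartheta\le8\pi$. Thus $P$ changes by at most $8\pi\delta'W$, and the lemma follows.
\end{proof}

In each pair the inner shell will react first and change $w_0(0,t)$ from $W$ to $-W$. The outer shell hardly feels this. It reacts later and subtracts a further $2W$, so the speed triples. The same effect is seen when two stacked balls bounce off a floor.

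\step{Step 4. The cascade.}
We shall construct times $T_j$ and speeds $W_j$, with $T_1=0$ and $W_1=1$, such that the solution exists on $[0,T_j]$ and
\begin{gather*}
S_\infty(T_j)=(-1)^{j-1}W_j,\qquad\Phi(T_j)=0,\qquad|\Phi|\le\tfrac{11}{10}\Lambda_j\ \text{ on }[T_j,T_{j+1}],\\
\tfrac52\le W_{j+1}/W_j\le\tfrac72,\qquad0<T_{j+1}-T_j\le2\Lambda_j/W_j.
\end{gather*}
Each shell $i$ of each pair $h$ will satisfy
\begin{itemize}
\item[(P1)] $Y_i,v_i\le e^{-\Lambda_h/4}$ for $t\le T_h$;
\item[(P2)] $Y_i,v_i\le4W_h$ for $t\ge T_h$;
\item[(P3)] $Y_i\le\delta W_h$ and $v_i-v_i(T_{h+1})\le\delta W_h$ for $t\ge T_{h+1}$;
\item[(P4)] $Y_i\le W_he^{-\Lambda_h/8}$, $v_i\le3W_h$ and $\varsigma_iS_i\le-\frac34W_h$ at $t=T_{h+1}$.
\end{itemize}

Suppose that all of this holds up to time $T_j$, as it does for $j=1$. Write $W=W_j$, $\Lambda=\Lambda_j$ and $\tau=W(t-T_j)/\Lambda$. We run a continuity argument on $0\le\tau\le2$. We assume (P1) for $h>j$, (P2) for $h\le j$ and (P3) for $h<j$, and prove strict versions of them. These bounds keep $w_0$ bounded, so the solution exists throughout. Only finitely many of them need to be checked, because on a compact interval of existence $Y_i$ and $v_i$ are at most a constant times $e^{-\lambda_i}$.

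\smallskip
{\it Earlier pairs.} Let $i$ belong to the pair $h<j$, and let $t\ge T_{h+1}$. By (P3), $S_i$ has changed by $O(\delta W_h)$ since $T_{h+1}$. By (P1), (P2) and the bounds on the ratios of the speeds, ${\mathcal R}_i\le C\delta W_h$ and ${\mathcal R}_i'\le CW_h$. So (P4) and (\ref{ode}) give
$$\dot Y_i\le-\tfrac12W_hY_i,\qquad\dot v_i\le CW_hY_i.$$
Thus $Y_i$ and $v_i-v_i(T_{h+1})$ are at most $CW_he^{-\Lambda_h/8}$. This improves (P2) and (P3).

\smallskip
{\it The phases of dormant shells.} Let $i$ belong to the pair $h$. During a stage $j'<h$, that is, for $t\ge T_{j'}$ and before $T_{j'+1}$, we have
$$S_i=S_\infty+O(\delta),\qquad{\mathcal R}_i\le C\delta W_{j'},\qquad{\mathcal R}_i'\le CW_{j'}.$$
The stage lasts at most $2\Lambda_{j'}/W_{j'}$. Integrating (\ref{ode}) and summing over the stages, we find that during stage $j'$
\begin{equation}\label{phase}
\log Y_i=-\lambda_i+\varsigma_i\Phi+O(\delta\Lambda_{j'}).
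\end{equation}
In particular $\log Y_i(T_j)=-\lambda_i+O(\delta\Lambda)$ for the two shells of the pair $j$.

\smallskip
{\it The current pair.} Let $(Y,v)$ and $(Y',v')$ refer to the outer and the inner shell of the pair $j$, and let $\varsigma$ be their sign. By (P1) and (P3), $\varsigma S_{2j-2}=W+O(\delta W)$. So (\ref{ode}) reads
\begin{align*}
\dot Y&=(W-v+O(\delta W))Y,&\dot v&=(Y+O(\delta W))Y,\\
\dot Y'&=(W-v-v'+O(\delta W))Y',&\dot v'&=(Y'+O(Y+\delta W))Y'.
\end{align*}
Note that $0\le\log W\le\delta\Lambda$ and $\delta\Lambda\ge1/\delta$. Lemma \ref{bounce} applies to $(Y,v)$, and gives $\vartheta=\Lambda(\tau-\frac32+O(\delta))$.

In particular $Y,v=O(\delta W)$ for $\tau\le5/4$. On that interval the lemma also applies to $(Y',v')$, and gives $\vartheta'=\Lambda(\tau-1+O(\delta))$. At $\tau=5/4$ we thus have $Y'\le CWe^{-\Lambda/5}$ and $v'=(2+O(\delta))W$. Since $v'$ is nondecreasing and $v\ge0$, for $\tau\ge5/4$ we have $\dot Y'\le-WY'/2$ and $\dot v'\le CWY'$. So both bounds persist. This improves (P2) for the pair $j$.

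Let $\Psi$ be the continuous function equal to $\tau$ on $[0,1]$, to $2-\tau$ on $[1,\frac32]$, and to $5-3\tau$ on $[\frac32,2]$. We have shown that
$$\varsigma S_\infty=W-v-v'+O(\delta W)=\bigl(\Psi'(\tau)+O(\delta)\bigr)W,$$
except when $\tau$ is within $O(\delta)$ of $1$ or $\frac32$, where $S_\infty=O(W)$. Hence
$$\varsigma\Phi=\Lambda\bigl(\Psi(\tau)+O(\delta)\bigr),$$
and $|\Phi|\le\frac{11}{10}\Lambda$.

\smallskip
{\it Later pairs.} Let $i$ belong to the pair $h>j$. By (\ref{phase}) and the bounds on $\Phi$, we have $Y_i\le e^{-2\Lambda_h/5}$ at all times so far. By (\ref{ode}), $v_i\le C\Lambda e^{-2\Lambda_h/5}$. This improves (P1), and closes the continuity argument.

\smallskip
Let $T_{j+1}$ be the first time with $\tau>3/2$ and $\Phi=0$. It occurs at $\tau=\frac53+O(\delta)$. At that time $\vartheta\ge\Lambda/7$, and $v$ and $v'$ both equal $(2+O(\delta))W$. This gives (P4) for the pair $j$, and
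$$W_{j+1}:=-\varsigma S_\infty(T_{j+1})=(3+O(\delta))W.$$
For small $\delta$, independent of $j$, the induction is complete.

Finally, $\Lambda_j/W_j\le2\delta^{-2}(4/5)^{j-1}$, so the times $T_j$ increase to a finite limit $T_*$. The solution is smooth on $[0,T_*)$, and
$$\|u(T_j)\|_{L^\infty}\ge|w_0(0,T_j)|=W_j\to\infty.$$
By uniqueness it is the solution of Theorem A for every $s>(n/2)+1$. This proves Theorem \ref{Thm2}. \qed

\end{document}
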